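# Short proofs that the expected signature of a Brownian bridge recovers distance and curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng, Ni and Wang showed that the Riemannian distance between two nearby points can be recovered from the $n$-th level of the expected signature of a Brownian bridge with lifetime of order $n^{-6}$. We give a short proof based on one Gronwall inequality for the dilated signature. It allows lifetimes of order $n^{-3}$ and all pairs of points off the cut locus. We also derive their curvature expansion by hand, replacing a computer-assisted calculation, and correct two of its coefficients.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold without boundary, with dimension $d$ and distance $\rho$. Fix an isometric embedding $F:M\to\mathbb R^N$ and identify $M$ with its image. Let $(X_r)_{0\le r\le1}$ be the Brownian bridge from $x$ to $y$ with lifetime $t\le1$, with time rescaled to $[0,1]$. Put

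$$S_n(X)=\int_{0<r_1<\dots<r_n<1}\circ dX_{r_1}\otimes\dots\otimes\circ dX_{r_n},\qquad \psi_n(t,x,y)=\mathbb E\,S_n(X).$$

Tensors carry the Hilbert–Schmidt norm $|\cdot|$. The positive constants $c,C$ depend only on $x$, $y$ and the embedded manifold, and may change from line to line.

### Known results and what is new

The main theorem of Geng, Ni and Wang [GNW, Theorem 4.1] assumes that $\rho(x,y)$ is less than half the injectivity radius. It gives the estimate (1) below for $t=\kappa n^{-6}$, and convergence to $\rho(x,y)$ for $t_n=o(n^{-6})$. The following theorem contains both statements.

**Theorem 1.** *Suppose that $y$ is not in the cut locus of $x$; the case $y=x$ is allowed. There are $\kappa,C>0$ such that*

$$\Big|\big(n!\,|\psi_n(t,x,y)|\big)^{1/n}-\rho(x,y)\Big|\le\frac Cn\qquad\text{for all } n\ge1,\ \ 0<t\le\kappa n^{-3}.\tag{1}$$

The only earlier proof I know is that of [GNW]. It localises the bridge to a chart, expands the signature into $2^n$ iterated integrals, and runs two inductions on $L^p$ norms with varying $p$. It uses the Kallenberg–Sztencel dimension reduction for martingales, the growth of the Burkholder–Davis–Gundy constants, Hsu's large deviation principle and the Hambly–Lyons limit theorem.

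We need none of these steps or tools. We keep only the classical facts about heat kernels and bridges listed in Section 2, which [GNW] also uses. The idea is to treat all levels at once. The series $\sum_k\lambda^kS_k$ solves a linear SDE in a Hilbert space, so Itô's formula for the squared norm compares it with the same series for the geodesic. Taking $\lambda=n/\rho(x,y)$ then extracts level $n$ at the cost of only a factor $\sqrt n$.

The second main result of [GNW] concerns loops. Let $\mathfrak C$ contract a 4-tensor over its second and fourth slots. At $x$, let $\pi$ be the orthogonal projection onto $T_xM$, let $B$ be the second fundamental form, and let $H=d^{-1}\operatorname{tr}B$.

**Theorem 2.** *As $t\to0$, we have $\mathfrak C\psi_4(t,x,x)=\Theta t^2+\Xi t^3+O(t^4)$, where $\Theta,\Xi$ are symmetric, $\Theta(v,w)=\frac{d-1}{24}\langle\pi v,\pi w\rangle$, and*

$$\Xi|_{T_xM\times T_xM}=\frac{2\,\mathrm{Scal}-3d^2|H|^2}{1440}\,g+\frac{10d-1}{1440}\,\mathrm{Ric}+\frac{(5-4d)d}{480}\,\langle B,H\rangle.\tag{2}$$

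This is [GNW, Theorem 5.1] with a correction. The arXiv version has $1/8640$ as the coefficient of $\mathrm{Scal}\cdot g$ and $(49d-20)/8640$ as that of $\mathrm{Ric}$. Everything else agrees. Section 5 gives an independent example in which the printed formula fails and (2) holds. The proof in [GNW] sums 91 combinations of terms, many evaluated by computer. Ours uses a change of gauge and four Gaussian averages.

**Credit for ideas.** Comparing the bridge with the geodesic is the strategy of [GNW]. The use of dilations and order statistics in signature asymptotics comes from Hambly and Lyons [HL]; see also [CMT]. The function $\Phi_r$ below goes back to Molchanov [Mo], and inequality (3) for nearby points appears in [CNO]. Exponentially weighted Itô estimates are a standard device, applied to developments of semimartingales in [LLN]. The radial gauge and the transport equations of Section 4 are classical tools for heat coefficients [BGV].

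## 2. Classical facts

Let $p_s$ be the heat kernel of $\frac12\Delta$. Throughout, $0<s\le1$, and gradients act on the first variable.

**(F1)** [Hsu, §§5.3, 5.5] For all $z,w\in M$,

$$p_s(z,w)\le Cs^{-d}e^{-\rho(z,w)^2/2s},\qquad|\nabla\log p_s(z,w)|\le C/s.$$

**(F2)** (The Minakshisundaram–Pleijel expansion; see [Lu, Theorem 1.1] and [BGV, §2.5].) Fix $w$ and write

$$p_s(z,w)=(2\pi s)^{-d/2}\exp\big(-\rho(z,w)^2/2s+h(s,z)\big).$$

On compact sets disjoint from the cut locus of $w$, we have $h=h_0+sh_1+s^2h_2+O(s^3)$ in the $C^1$ norm in $z$, with smooth $h_k$. In normal coordinates at $w$, $h_0=-\frac14\log\det g$. Theorem 1 uses only that $h$ and $\nabla h$ are bounded on such sets.

**(F3)** [Hsu, §§5.4, 5.5] The variable $X_r$ has density $p_{tr}(x,z)\,p_{t(1-r)}(z,y)/p_t(x,y)$. The time reversal of $X$ is the bridge from $y$ to $x$. In $\mathbb R^N$, the process $X$ is a semimartingale on $[0,1]$ with

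$$dX_r=t\Big(\nabla\log p_{t(1-r)}(X_r,y)+\tfrac12\Delta F(X_r)\Big)dr+\sqrt t\,e_i(r)\,dW_r^i.$$

Here $W$ is a Brownian motion in $\mathbb R^d$, and $(e_i(r))$ is an adapted orthonormal frame of $T_{X_r}M$. Repeated indices are summed.

## 3. Proof of Theorem 1

Let $\gamma:[0,1]\to M$ be the minimising geodesic from $x$ to $y$, and put $L=\rho(x,y)=|\dot\gamma_r|$. Fix $\delta>0$ such that the closed $\delta$-neighbourhood of $\gamma$ misses the cut loci of $x$ and $y$.

### The bridge and its drift are close to the geodesic

**Lemma 3.** *For $0<r<1$, put $\sigma=tr(1-r)$ and $\xi_r=\rho(X_r,\gamma_r)/\sqrt\sigma$. Then $\mathbb E\,e^{c\xi_r^2}\le C$.*

*Proof.* With $\rho_x=\rho(x,\cdot)$ and $\rho_y=\rho(y,\cdot)$, set

$$\begin{aligned}\Phi_r&=(1-r)\rho_x^2+r\rho_y^2-r(1-r)L^2\\&=\big((1-r)\rho_x-r\rho_y\big)^2+r(1-r)\big((\rho_x+\rho_y)^2-L^2\big).\end{aligned}$$

The second expression shows that $\Phi_r\ge0$, with equality exactly at $\gamma_r$.

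This minimum is nondegenerate. If $r\in\{0,1\}$ or $x=y$, the Hessian is $2g$. Otherwise, given $w\in T_{\gamma_r}M$, let $J$ be the broken Jacobi field along $\gamma$ with values $0,w,0$ at times $0,r,1$. Then

$$\nabla_w\nabla\Phi_r=2r(1-r)\big(J'(r-)-J'(r+)\big).$$

If this vanishes, $J$ is an unbroken Jacobi field. Since $x$ and $y$ are not conjugate, $w=0$. Taylor's formula and compactness now give

$$\Phi_r(z)\ge c\,\rho(z,\gamma_r)^2\qquad\text{for all }(r,z)\in[0,1]\times M.\tag{3}$$

Where $\rho(z,\gamma_r)\le\delta$, (F2) bounds the density of $X_r$ by $C\sigma^{-d/2}e^{-\Phi_r(z)/2\sigma}$. Elsewhere, (F1) for the numerator and (F2) for the denominator give the bound $C\sigma^{-2d}e^{-\Phi_r(z)/2\sigma}$. In that region $\Phi_r\ge c\delta^2$, so half of the exponent absorbs the power of $\sigma$. Hence the density is everywhere at most $C\sigma^{-d/2}e^{-c\rho(z,\gamma_r)^2/\sigma}$. Integrating in polar coordinates at $\gamma_r$ proves the lemma, with a smaller $c$. ∎

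Define the process $a$ by writing the equation in (F3) as

$$dX_r=\dot\gamma_r\,dr+\sqrt t\,\big(a_r\,dr+e_i(r)\,dW^i_r\big).\tag{4}$$

**Lemma 4.** *For all $\theta\ge0$, we have $\mathbb E\exp\big(\theta\int_0^1|a_r|\,dr\big)\le Ce^{C\theta^2}$.*

*Proof.* For all $z\in M$ and $r<1$,

$$\big|t\nabla\log p_{t(1-r)}(z,y)-\dot\gamma_r\big|\le C\Big(\frac{\rho(z,\gamma_r)}{1-r}+t\Big).$$

If $\rho(z,\gamma_r)>\delta$, this follows from (F1). Otherwise it follows from (F2), because the smooth field $-\frac12\nabla\rho_y^2$ equals $(1-r)\dot\gamma_r$ at $\gamma_r$. Thus $|a_r|\le C(1+\xi_r)/\sqrt{1-r}$. Jensen's inequality for the probability measure $dr/(2\sqrt{1-r})$ gives

$$\mathbb E\exp\Big(\theta\int_0^1|a_r|\,dr\Big)\le\sup_r\mathbb E\,e^{C\theta(1+\xi_r)}.$$

Now use $C\theta(1+\xi)\le c\xi^2+C'(1+\theta^2)$ and Lemma 3. ∎

### The Gronwall estimate

**Proposition 5.** *For all $n\ge1$, $\lambda>0$ and $t\le1$,*

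$$\lambda^n\,\mathbb E\,|S_n(X)-S_n(\gamma)|\le C\lambda\sqrt t\;e^{\lambda L+C\lambda^2t}.\tag{5}$$

*Proof.* Work in the truncated tensor algebra $\bigoplus_{k=0}^n(\mathbb R^N)^{\otimes k}$, a Euclidean space in which the levels are orthogonal. There $|u\otimes w|\le|u||w|$ whenever $w$ lies in a single level. Put $\varepsilon=\lambda\sqrt t$, $S_0=1$, and

$$U_r=e^{-\lambda Lr}\sum_{k=0}^n\lambda^kS_k(X|_{[0,r]}),\qquad V_r=e^{-\lambda Lr}\sum_{k=0}^n\lambda^kS_k(\gamma|_{[0,r]}).$$

Let $\mathcal K_ru=\lambda(u\otimes\dot\gamma_r-Lu)$. Since $|\dot\gamma_r|=L$, we have $\langle u,\mathcal K_ru\rangle\le0$. As $\dot V=\mathcal KV$, it follows that $|V|\le1$.

By (4), the difference $D=U-V$ starts at $0$ and satisfies the Itô equation

$$dD=\mathcal KD\,dr+\varepsilon\,U\otimes(a\,dr+e_i\,dW^i)+\tfrac12\varepsilon^2\,U\otimes e_i\otimes e_i\,dr.$$

The drift of $|D|^2$ is therefore at most

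$$2\varepsilon|a||D||U|+d\varepsilon^2|D||U|+d\varepsilon^2|U|^2.$$

Put $m=\max(1,\varepsilon)$ and $Y=\varepsilon^2+m^2|D|^2$. Then

$$m|D|\le\sqrt Y,\qquad\varepsilon|U|\le\varepsilon+m|D|\le\sqrt{2Y}.$$

So the drift of $Y$ is at most $(3m|a|+4dm^2)Y$. With $\Lambda_r=\int_0^r(3m|a_s|+4dm^2)\,ds$, the process $e^{-\Lambda}Y$ is a nonnegative local supermartingale starting at $\varepsilon^2$. By Cauchy–Schwarz and Lemma 4,

$$\mathbb E|D_1|\le\mathbb E\sqrt{Y_1}\le\big(\mathbb E\,e^{-\Lambda_1}Y_1\big)^{1/2}\big(\mathbb E\,e^{\Lambda_1}\big)^{1/2}\le C\varepsilon\,e^{C\varepsilon^2}.$$

No constant depends on $n$. Projecting $D_1$ onto level $n$ gives (5). ∎

### The signature of the geodesic

We need only a weak form of the Hambly–Lyons limit theorem, which has a direct proof.

**Lemma 6.** *If $L>0$, then $q_n=n!\,|S_n(\gamma)|/L^n$ satisfies $q_n\le1$ and $\liminf q_n>0$.*

*Proof.* Let $u=\dot\gamma/L$, a unit vector in $\mathbb R^N$ that is Lipschitz in $r$, with constant $k$ say. Let $\tau_1<\dots<\tau_n$ be the order statistics of $n$ independent uniform points of $[0,1]$. Then

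$$n!\,S_n(\gamma)/L^n=\mathbb E\,u(\tau_1)\otimes\dots\otimes u(\tau_n),$$

so $q_n\le1$. Pairing with the unit tensor $u(\mathbb E\tau_1)\otimes\dots\otimes u(\mathbb E\tau_n)$ gives

$$q_n\ge\mathbb E\prod_i(1-\eta_i),\qquad\eta_i=\tfrac12|u(\tau_i)-u(\mathbb E\tau_i)|^2\in[0,2].$$

We have $\mathbb E\tau_i=i/(n+1)$ and $\operatorname{Var}\tau_i\le1/(4n)$. Thus $\mathbb E\sum\eta_i\le k^2/8$, and $\max\eta_i\to0$ in probability by the Glivenko–Cantelli theorem. Since $1-\eta\ge e^{-2\eta}$ on $[0,\frac12]$, Jensen's inequality gives

$$q_n\ge\mathbb E\,e^{-2\sum\eta_i}-2\,\mathbb P\big(\max\eta_i>\tfrac12\big)\ge e^{-k^2/4}-o(1).\qquad∎$$

### Conclusion

Let $t\le\kappa n^{-3}$ with $\kappa\le1$.

If $L>0$, take $\lambda=n/L$ in (5). Then $\lambda^2t\le L^{-2}$, and Stirling's formula gives

$$\frac{n!}{L^n}\,|\psi_n-S_n(\gamma)|\le C\,\frac{n!\,e^n}{n^n}\,n\sqrt t\le Cn^{3/2}\sqrt t\le C\sqrt\kappa.$$

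Fix $\kappa$ small. By Lemma 6, $n!\,|\psi_n|/L^n$ is at most $2$ for all $n$, and at least some $c>0$ for all $n\ge n_0$. Taking $n$-th roots proves (1) for $n\ge n_0$. For $n<n_0$, the left side of (1) is at most $L$, so it suffices to enlarge $C$.

If $L=0$, then $S_n(\gamma)=0$. Taking $\lambda=\sqrt{n/t}$ in (5) gives $|\psi_n|\le(Ct/n)^{n/2}$. Hence $(n!\,|\psi_n|)^{1/n}\le C\sqrt{nt}\le C/n$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Now let $y=x$, and translate so that $F(x)=0$.

### Reduction to a line integral

We start as in [GNW]. Time reversal preserves the law of the loop and inverts its signature. Since $S_1=0$, level four of the inverse is $S_2\otimes S_2-S_4$. Hence $\psi_4=\frac12\mathbb E[S_2\otimes S_2]$. So $\mathfrak C\psi_4$ is symmetric, and for fixed $v\in\mathbb R^N$,

$$\mathfrak C\psi_4(v,v)=\tfrac12\,\mathbb E\Big|\int_0^1\omega(\circ dX)\Big|^2,\qquad\omega=\langle F,v\rangle\,dF.\tag{6}$$

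Take normal coordinates $z$ at $x$, with orthonormal basis $e_1,\dots,e_d$ of $T_xM$, and let $Z=z_i\partial_i$. Write $\varphi^{(k)}$ for the Taylor term of degree $k$ of a function $\varphi$.

Because $X$ is a loop, we may replace $\omega$ in (6) by $\alpha=\omega-d\chi$ for any smooth $\chi:M\to\mathbb R^N$. Choose $\chi(z)=\int_0^1z_j\omega_j(sz)\,ds$ near $x$. Then $Z\chi=z_j\omega_j$, so

$$z_j\alpha_j=0\quad\text{near }x.\tag{7}$$

In this *radial gauge*, $\alpha$ annihilates the singular part of the drift of the bridge. Put $\Omega_{ij}=\partial_i\alpha_j-\partial_j\alpha_i$. Differentiating (7) gives $(1+Z)\alpha_j=z_i\Omega_{ij}$, that is,

$$\alpha_j(0)=0,\qquad\alpha_j^{(k)}=\frac{z_i\,\Omega_{ij}^{(k-1)}}{k+1}.\tag{8}$$

### The second moment of a line integral

Let $\mathbb E_z$ denote the average over a standard Gaussian $z\in\mathbb R^d$, and put $[\varphi]_k=\mathbb E_z\,\varphi^{(k)}(z)$.

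**Lemma 7.** *Let $\alpha$ be a smooth vector-valued one-form on $M$ satisfying (7). Put $|\alpha|^2=g^{ij}\langle\alpha_i,\alpha_j\rangle$ and $f_0=\frac12\partial_i(g^{ij}\alpha_j)$. Then*

$$\tfrac12\,\mathbb E\Big|\int_0^1\alpha(\circ dX)\Big|^2=\frac{[|\alpha|^2]_2}{12}\,t^2+\Big(\frac{[|\alpha|^2]_4}{60}-\frac{[|f_0|^2]_2}{24}\Big)t^3+O(t^4).$$

*Proof.* Summing over components, we may take $\alpha$ real-valued. Put $\tau=t(1-r)$ and $I_r=\int_0^r\alpha(\circ dX)$. By (F3), $I$ has drift $tf(\tau,X_r)$, and a smooth function $u(\tau,X_r)$ has drift $t\,\mathcal Gu$, where

$$f=\tfrac12\operatorname{div}\alpha+\alpha\big(\nabla\log p_\tau(\cdot,x)\big),\qquad\mathcal G=-\partial_\tau+\tfrac12\Delta+\nabla\log p_\tau(\cdot,x)\cdot\nabla.$$

Insert (F2) and (7). The term $h_0$ cancels the volume density in $\operatorname{div}$ and $\Delta$. So near $x$, with $\mathcal A=\frac12\partial_ig^{ij}\partial_j$,

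$$f=f_0+\alpha(b),\qquad\mathcal G=-\partial_\tau-\tau^{-1}Z+\mathcal A+b\cdot\nabla,\qquad b=\tau\nabla h_1+\tau^2\nabla h_2+O(\tau^3).$$

For smooth $u$ and $w$, the process $\frac12I^2+I\,u(\tau,X)+w(\tau,X)$ has drift $t(IR_1+R_2)$, where

$$R_1=\mathcal Gu+f,\qquad R_2=\mathcal Gw+\tfrac12|\alpha|^2+fu+\alpha(\nabla u).$$

Take $u=\sum_{k=1}^3\tau^ku_k$ and $w=\sum_{k=1}^3\tau^kw_k$, and require the coefficients of $1,\tau,\tau^2$ in $R_1,R_2$ to vanish near $x$. This prescribes $(k+Z)u_k$ and $(k+Z)w_k$ in terms of earlier coefficients. An equation $(k+Z)u_k=\varphi$ has the smooth solution $\int_0^1s^{k-1}\varphi(sz)\,ds$. Extend these solutions to $M$ with a cutoff.

Then $R_1,R_2$ are $O(\tau^3)$ near $x$, and $O(1/\tau)$ elsewhere by (F1). So they are $O(\tau^3+\rho_x^8/\tau)$ everywhere, and by Lemma 3 they are $O(\tau^3)$ in $L^2$ along $X$. In the same way $f(\tau,X_r)$, and hence $I_r$, is bounded in $L^2$. The martingale part of our process is therefore a true martingale. Since $u=w=0$ at $\tau=0$, taking expectations gives

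$$\tfrac12\mathbb E\,I_1^2=tw_1(0)+t^2w_2(0)+t^3w_3(0)+O(t^4).$$

The first equations of the recursion are

$$(1+Z)u_1=f_0,\qquad(1+Z)w_1=\tfrac12|\alpha|^2,$$

$$(2+Z)w_2=\mathcal Aw_1+f_0u_1+\alpha(\nabla u_1)=\mathcal Aw_1+\partial_i(u_1g^{ij}\alpha_j)-f_0u_1.$$

By (8) and the antisymmetry of $\Omega$, the quantities $\alpha$, $f_0$, $f$, $w_1$ and $\nabla w_1$ vanish at $0$. Also $\mathcal A\varphi(0)=[\varphi]_2$ for any $\varphi$. At $0$, the equations for $w_2$ and $w_3$ thus read

$$2w_2(0)=[w_1]_2=\tfrac16[|\alpha|^2]_2,\qquad3w_3(0)=[w_2]_2.$$

Gaussian integration by parts gives $[\partial_i\varphi]_2=[z_i\varphi]_4$, and Gauss's lemma gives $z_ig^{ij}=z_j$. Applying these and (7) to the equation for $w_2$, we obtain

$$4[w_2]_2=\tfrac12[Zw_1]_4-[f_0u_1]_2=\tfrac15[|\alpha|^2]_4-\tfrac12[f_0^2]_2.\qquad∎$$

### Evaluating the averages

For our one-form,

$$\Omega_{ij}=\langle\partial_iF,v\rangle\,\partial_jF-\langle\partial_jF,v\rangle\,\partial_iF.$$

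By (8), $\alpha_j^{(1)}=\frac12\big(\langle z,v\rangle e_j-\langle e_j,v\rangle z\big)$. Hence $[|\alpha|^2]_2=\frac{d-1}2|\pi v|^2$, which gives $\Theta$.

By polarisation, it suffices to prove (2) on a unit tangent vector, which we take to be $v=e_1$. Put

$$P_{ij}=\langle B_{ij},B_{kk}\rangle,\qquad Q_{ij}=\langle B_{ik},B_{jk}\rangle,\qquad A=P+2Q.$$

Thus $P=d\langle B,H\rangle$ and $\operatorname{tr}P=d^2|H|^2$, and the Gauss equation gives $\mathrm{Ric}=P-Q$. In normal coordinates,

$$F=z+\tfrac12B(z,z)+\tfrac16T(z)+O(|z|^4),\qquad g^{ij}=\delta_{ij}+\tfrac13K_{ij}+O(|z|^3),$$

where $T$ is cubic and $K_{ij}=\langle R(e_i,z)z,e_j\rangle$.

The acceleration of a geodesic in $\mathbb R^N$ is orthogonal to every parallel tangent field along it. Differentiating this relation gives $\langle T(z),e_k\rangle=-\langle B(z,z),B(z,e_k)\rangle$. By the formula for Gaussian fourth moments,

$$\mathbb E_z\,z_j\langle B(z,z),B(z,e_k)\rangle=A_{jk},\qquad\text{and so}\qquad\mathbb E_z\langle\partial_jT,e_k\rangle=-A_{jk}.\tag{9}$$

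From (8),

$$\alpha_j^{(1)}=\tfrac12(z_1e_j-\delta_{1j}z),\qquad\alpha_j^{(2)}=\tfrac13\big(z_1B(z,e_j)-\delta_{1j}B(z,z)\big).$$

The average $[|\alpha|^2]_4$ is the sum of three terms. The first is

$$\mathbb E_z\langle\alpha_j^{(2)},\alpha_j^{(2)}\rangle=\tfrac19\big(\operatorname{tr}Q+2Q_{11}-2A_{11}+\operatorname{tr}A\big).$$

For the second, use $2\alpha_j^{(1)}=z_i\Omega^{(0)}_{ij}$, integration by parts, antisymmetry and (9):

$$\begin{aligned}2\,\mathbb E_z\langle\alpha_j^{(1)},\alpha_j^{(3)}\rangle&=\langle\Omega_{ij}^{(0)},\mathbb E_z\partial_i\alpha_j^{(3)}\rangle=\tfrac12\langle\Omega_{ij}^{(0)},\mathbb E_z\Omega_{ij}^{(2)}\rangle\\&=-\tfrac16\big\langle\delta_{1i}e_j-\delta_{1j}e_i,\ A_{1i}e_j+\delta_{1i}A_{jk}e_k\big\rangle\\&=-\tfrac16\big(\operatorname{tr}A+(d-2)A_{11}\big).\end{aligned}$$

For the third, use $Kz=0$ and $\operatorname{tr}K=\mathrm{Ric}(z,z)$:

$$\tfrac13\,\mathbb E_zK_{ij}\langle\alpha_i^{(1)},\alpha_j^{(1)}\rangle=\tfrac1{12}\,\mathbb E_z\big(z_1^2\operatorname{tr}K+|z|^2K_{11}\big)=\tfrac1{12}\big(\mathrm{Scal}+(d+4)\mathrm{Ric}_{11}\big).$$

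Finally, $f_0^{(1)}=\frac12\partial_j\alpha_j^{(2)}=\frac16\big(z_1B_{jj}-B(z,e_1)\big)$, so

$$[|f_0|^2]_2=\tfrac1{36}\big(\operatorname{tr}P-2P_{11}+Q_{11}\big).$$

Substituting $Q=P-\mathrm{Ric}$ gives

$$\begin{aligned}36\,[|\alpha|^2]_4&=3\,\mathrm{Scal}-2\operatorname{tr}P+(15d-4)\mathrm{Ric}_{11}+(20-18d)P_{11},\\36\,[|f_0|^2]_2&=\operatorname{tr}P-\mathrm{Ric}_{11}-P_{11}.\end{aligned}$$

Lemma 7 now yields

$$1440\;\Xi(e_1,e_1)=2\,\mathrm{Scal}-3\operatorname{tr}P+(10d-1)\mathrm{Ric}_{11}+3(5-4d)P_{11},$$

which is (2). ∎

## 5. An independent check of the correction

This section is not needed for the proofs. Let $M\subset\mathbb R^5$ be the product of the unit sphere $S^2$ and a smooth closed plane curve containing a straight segment. Take $x$ over an interior point of the segment, and let $v$ be the unit vector along it. Then $d=3$, $\mathrm{Scal}=2$, $d^2|H|^2=4$, $\mathrm{Ric}(v,v)=0$ and $B(v,v)=0$. Formula (2) gives $\Xi(v,v)=-1/180$, whereas the formula printed in [GNW] gives $-7/864$.

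We can evaluate (6) directly. Up to exponentially small errors, $X=(Y,\beta)$, where $Y$ is a Brownian loop on $S^2$ and $\beta$ is an independent real Brownian bridge. Integrating by parts and conditioning on $Y$,

$$\mathfrak C\psi_4(v,v)=\tfrac12\,\mathbb E\Big|\int Y\,d\beta\Big|^2=\frac t4\iint_{[0,1]^2}\mathbb E|Y_r-Y_{r'}|^2\,dr\,dr'=\frac t4\int_0^1\mathbb E|Y_r-Y_0|^2\,dr.$$

The last step holds because, by homogeneity, we may take the base point uniform, and the law of the loop is then invariant under cyclic time shifts.

By (F2), the normal coordinate $z$ of $Y_r$ has, near $0$, the $N(0,\sigma I_2)$ density multiplied by $1+O(t|z|^2+t^2)$, where $\sigma=tr(1-r)$. Also

$$|Y_r-Y_0|^2=2-2\cos|z|=|z|^2-\tfrac1{12}|z|^4+O(|z|^6).$$

Therefore

$$\mathfrak C\psi_4(v,v)=\frac t4\int_0^1\Big(2\sigma-\frac23\sigma^2\Big)dr+O(t^4)=\frac{t^2}{12}-\frac{t^3}{180}+O(t^4),$$

in agreement with Theorem 2.

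In general, (2) minus the printed formula equals $\big(11\,\mathrm{Scal}\cdot g+(11d+14)\mathrm{Ric}\big)/8640$. This is exactly half the contribution to $\Xi$ of the term called $\mathcal S_3^{(4)}$ in [GNW]. That suggests a factor of two was lost in their final contraction, and not in their computer calculation.

## References

- **[BGV]** N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 2004.
- **[CMT]** T. Cass, R. Messadene, W. F. Turner, *Signature asymptotics, empirical processes, and optimal transport*, arXiv:2107.11203.
- **[CNO]** H. Chen, R. Neel, C. Ouyang, *Sharp Riemannian heat kernel estimates on the cut locus and the Parabolic Anderson model*, arXiv:2603.26936.
- **[GNW]** X. Geng, H. Ni, C. Wang, *Expected signature on a Riemannian manifold and its geometric implications*, arXiv:2407.13086.
- **[HL]** B. Hambly, T. Lyons, *Uniqueness for the signature of a path of bounded variation and the reduced path group*, Ann. of Math. 171 (2010), 109–167.
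- **[Hsu]** E. P. Hsu, *Stochastic Analysis on Manifolds*, Graduate Studies in Mathematics 38, AMS, 2002.
- **[LLN]** C. Liu, Z. Lyu, H. Ni, *The $L^q$-bounds for derivatives of unitary developments of random continuous geometric rough paths*, arXiv:2609.06980.
- **[Lu]** M. Ludewig, *Strong short-time asymptotics and convolution approximation of the heat kernel*, Ann. Global Anal. Geom. 55 (2019); arXiv:1607.05152.
- **[Mo]** S. A. Molchanov, *Diffusion processes and Riemannian geometry*, Russian Math. Surveys 30 (1975), 1–63.
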